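\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\RL}{R_{\mathrm L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Ancheta--Massey Problem over Finite Fields:\\
Time Sharing Is Optimal for All Sources Exactly When $q\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear encoder can trade rate for Hamming distortion by describing some of the source symbols losslessly and discarding the others. Answering a question of Massey, Wu recently proved that this time-sharing scheme is the best linear scheme for Bernoulli sources. We determine the fields to which this result extends: time sharing is optimal for every memoryless source over $\FF_q$ if and only if $q\le3$. Over every finite field, it remains optimal for the $q$-ary symmetric source with any parameter, and for all sources close to uniform.

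The proof compares both the posterior entropy and the symbol error rate with the performance of the same code on the erasure channel. This reduces the converse to an inequality for a single coordinate.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X\in\FF_q^n$ have iid coordinates with law $P$. Linear maps suffice to compress $X$ almost losslessly: there are $k\times n$ matrices $H$ with $k\log q=n\Ent(P)+o(n)$ such that $X$ can be recovered from $HX$ with probability tending to one \cite{Csiszar}. Here $\Ent$ denotes Shannon entropy, and logarithms are natural.

Now allow a fraction $D$ of the symbols to be wrong. At rate zero, the best decoder outputs the most likely symbol and errs with probability
\[
p\triangleq 1-\max_x P(x).
\]
Applying the lossless scheme to a fraction $1-D/p$ of the coordinates, and the rate-zero scheme to the others, is called \emph{time sharing}. Its rate is
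\begin{equation}\label{eq:ts}
\Ent(P)\Big(1-\frac Dp\Big).
\end{equation}
Massey \cite{Massey} asked whether any linear encoder does better on a Bernoulli source. Ancheta \cite{Ancheta} showed that none does for the unbiased source, and Wu \cite{Wu} proved the same for every bias. (The binary bound is also announced in the summary-only abstract \cite{IBM}; we know of no accompanying proof.)

Wu's argument rests on the positivity of the Fourier coefficients of a Bernoulli measure, and it bounds the posterior entropy separately on each coset of $\ker H$. Over $\FF_3$ the Fourier coefficients are complex, and the coset-by-coset bound is false (Section~\ref{sec:literature}). We show that time sharing is nevertheless optimal for every ternary source, and that $\FF_3$ is the largest field with this property.

\section{Problem formulation and main results}\label{sec:results}

Let $P_0\ge P_1\ge\dots\ge P_{q-1}$ be the masses of $P$ in decreasing order, and assume $p=1-P_0>0$. Put
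\[
\lambda\triangleq\frac{\Ent(P)}p,\qquad
\alpha\triangleq\min_{a\in\FF_q}\sum_{x\in\FF_q}\min\{P(x),P(x+a)\}.
\]
Thus $1-\alpha$ is the largest total variation distance between $P$ and one of its translates.

Fix $H\in\FF_q^{k\times n}$ with columns $h_1,\dots,h_n$, and let $S=HX$. Hamming loss is minimized by the symbolwise maximum a posteriori (MAP) decoder, whose error probabilities are
\[
D_i\triangleq1-\Expect\Big[\max_x\Prob(X_i=x\mid S)\Big],\qquad
D(H)\triangleq\frac1n\sum_{i=1}^nD_i .
\]
The linear rate-distortion function $\RL(D)$ is the infimum of $\frac kn\log q$ over all $k$, $n$ and $H$ with $D(H)\le D$. We say that time sharing is optimal for $P$ if $\RL(D)$ equals \eqref{eq:ts} for all $0<D\le p$.

\begin{theorem}\label{thm:main}
Time sharing is optimal for every source over $\FF_q$ if and only if $q\le3$. More precisely:
\begin{enumerate}
\item[(a)] If $q\le3$, then for every $P$ and every $H\in\FF_q^{k\times n}$,
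\begin{equation}\label{eq:main}
\frac kn\log q\ \ge\ \frac{\Ent(HX)}n\ \ge\ \Ent(P)\Big(1-\frac{D(H)}p\Big).
\end{equation}
\item[(b)] If $q\ge4$, there are a source $P$ and $D\in(0,p)$ with $\RL(D)<\Ent(P)(1-D/p)$.
\end{enumerate}
\end{theorem}

The case $q=2$ is the main theorem of \cite{Wu}. Over larger fields the converse survives for two natural classes of sources.

\begin{theorem}\label{thm:classes}
For any $q$, inequality \eqref{eq:main} holds for every $H$, and hence time sharing is optimal, if
\begin{enumerate}
\item[(i)] $P$ is $q$-ary symmetric, that is, constant outside one symbol; or
\item[(ii)] $1-\alpha\le\frac1{q-1}$.
\end{enumerate}
\end{theorem}

\subsection{Entropy and error in terms of erasures}

Let $T\subseteq[n]\setminus\{i\}$ contain each index independently with probability $t$, and define
\[
\mu_i(t)\triangleq\Prob\big(h_i\in\spn\{h_j:j\in T\}\big).
\]
This nondecreasing function is the probability that symbol $i$ of a codeword of $\ker H$ cannot be deduced from the other symbols when these are erased with probability $t$.

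Fix a nontrivial additive character $\chi$ of $\FF_q$. For a probability mass function (pmf) $w$ on $\FF_q$, set
\[
\widehat w(u)\triangleq\sum_xw(x)\chi(ux),\qquad
\rho(w)\triangleq\max_{u\ne0}|\widehat w(u)|,\qquad
\sigma(w)\triangleq\log_q\frac q{1+(q-1)\rho(w)}\in[0,1].
\]
The first lemma bounds entropy from above in terms of the $\mu_i$.

\begin{lemma}\label{lem:entropy}
Let $Q$ be a distribution on a coset of $\ker H$, and let $w_1,\dots,w_n$ be strictly positive pmfs on $\FF_q$. Then
\[
\Ent(Q)\le\sum_{i=1}^n\bigg[\Expect_{x\sim Q}\log\frac1{w_i(x_i)}-\log q\int_0^{\sigma(w_i)}(1-\mu_i(t))\,dt\bigg].
\]
\end{lemma}

The second bounds error from below. Sort the posterior probabilities of $X_i$ given $S$ in decreasing order, and let $\pi_{i,0}\ge\dots\ge\pi_{i,q-1}$ be their expectations, so that $D_i=1-\pi_{i,0}$.

\begin{lemma}\label{lem:error}
For every $i$,
\[
D_i\ge p\,\mu_i(\alpha),\qquad \pi_{i,1}\ge P_1\,\mu_i(\alpha),\qquad \pi_{i,q-1}\le P_{q-1}.
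\]
\end{lemma}

A \emph{reference rule} for coordinate $i$ assigns a strictly positive pmf $w^s$ to each syndrome $s$, in such a way that $\sigma=\sigma(w^s)$ does not depend on $s$. Its \emph{cost} is
\begin{equation}\label{eq:cost}
\Phi_i\triangleq\Expect\log\frac1{w^S(X_i)}-\log q\int_0^\sigma(1-\mu_i(t))\,dt .
\end{equation}

\begin{lemma}\label{lem:rule}
Let $P$ be strictly positive and not uniform. Suppose that $q\le3$, or that $P$ satisfies (i) or (ii). Then every coordinate has a reference rule with $\Phi_i\le\lambda D_i$.
\end{lemma}

These three lemmas give the converse results.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:classes}]
Suppose first that $P$ is strictly positive and not uniform. Apply Lemma~\ref{lem:entropy} to the law of $X$ given $S=s$, with the pmfs supplied by Lemma~\ref{lem:rule}. Averaging over $s$ yields
\[
\Ent(X\mid S)\le\sum_i\Phi_i\le\lambda nD(H).
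\]
Since $k\log q\ge\Ent(S)=n\Ent(P)-\Ent(X\mid S)$, we obtain \eqref{eq:main}. Every other source in the stated classes is a limit of such sources in the same class, and \eqref{eq:main} is preserved under limits.
\end{proof}

\subsection{Beating time sharing when $q\ge4$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $\omega\in\FF_q\setminus\{0,1,-1\}$. For small $\gamma>0$, let
\[
P(0)=P(1)=\frac{1-\gamma}2,\qquad P(\omega)=\gamma .
\]
Then $\lambda\le2\log3$. Take $n=2$ and $S=X_1+\omega X_2$. The elements $0,1,\omega,1+\omega$ are distinct, so this map is injective on $\{0,1\}^2$. Its distortion $D^*$ is therefore at most $2\gamma$.

On the other hand, $(\omega,0)$ has the same syndrome as $(0,1)$, so its posterior probability is at most $2\gamma/(1-\gamma)$. Hence, for small $\gamma$,
\[
\Ent(X\mid S)\ge\frac{\gamma(1-\gamma)}2\log\frac{1-\gamma}{2\gamma}>8\gamma\log3\ge2\lambda D^*.
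\]
Equivalently, $\frac12\Ent(S)<\Ent(P)(1-D^*/p)$.

Apply this map to $N$ disjoint pairs of symbols, and compress the $N$ iid syndromes with an almost lossless linear encoder. The composite encoder is linear, its rate tends to $\frac12\Ent(S)$, and its distortion is at most $D^*+o(1)$. Thus $\RL(D)\le\frac12\Ent(S)$ for all $D>D^*$, and it suffices to take $D$ close to $D^*$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:entropy} and~\ref{lem:error}}

\subsection{Bounding the mass of a coset}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $A=\{x:Hx=s\}$ be the coset, and put $W=w_1\otimes\dots\otimes w_n$. Nonnegativity of the divergence from $Q$ to $W(\cdot\mid A)$ gives
\[
\Ent(Q)\le\Expect_Q\log\frac1{W(x)}+\log W(A).
\]
It remains to bound $W(A)$. Write $\rho_i=\rho(w_i)$ and $\sigma_i=\sigma(w_i)$, and let $\rk(B)$ be the rank of the columns indexed by $B$. By Fourier inversion,
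\[
W(A)=q^{-k}\sum_{u\in\FF_q^k}\chi(-u\cdot s)\prod_i\widehat w_i(u\cdot h_i)
\le q^{-k}\sum_u\prod_{i:\,u\cdot h_i\ne0}\rho_i
=\Expect\big[q^{-\rk(B)}\big]\triangleq Z,
\]
where $B$ contains each $i$ independently with probability $1-\rho_i$. The last equality holds because a fraction $q^{-\rk(B)}$ of the vectors $u$ is orthogonal to all columns in $B$.

Let $Z_{\rm in}$ and $Z_{\rm out}$ be the values of $Z$ when $i$ is forced into or out of $B$. One column raises the rank by at most one, so $y=Z_{\rm in}/Z_{\rm out}\in[1/q,1]$. On this interval $\rho_i+(1-\rho_i)y\le y^{\sigma_i}$, since the right side is concave and equality holds at both endpoints. Therefore
\[
\log Z\le\sigma_i\log Z_{\rm in}+(1-\sigma_i)\log Z_{\rm out}.
\]
Repeating this for each coordinate gives $\log Z\le-\Expect[\rk(B')]\log q$, where $B'$ contains each $i$ independently with probability $\sigma_i$.

Realize $B'=\{i:\zeta_i\le\sigma_i\}$ with iid uniform labels $\zeta_i\in[0,1]$. The columns $h_i$ with $i\in B'$ and $h_i\notin\spn\{h_j:\zeta_j<\zeta_i\}$ are linearly independent. Their expected number is $\sum_i\int_0^{\sigma_i}(1-\mu_i(t))\,dt$, which is thus a lower bound on $\Expect[\rk(B')]$.
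\end{proof}

\subsection{Bounding the error from below}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Write $\|\cdot\|$ for the $\ell_1$ norm. A real function $f_0$ on $\FF_q$ with sum zero is a positive combination of differences of two point masses, with total weight $\|f_0\|/2$. Hence $\|f_0*P\|\le(1-\alpha)\|f_0\|$. Any real $f$ with sum $m$ splits as $f_0+f_1$, where $f_0$ has sum zero, $\|f_1\|=|m|$ and $\|f_0\|=\|f\|-|m|$. So
\[
\|f*P\|\le(1-\alpha)\|f\|+\alpha|m|.
\]
For $h\in\FF_q^k$, let $P^h$ be the law of $X_1h$, and let $U_V$ denote the uniform law on a subspace $V$. Applying the last inequality on each line parallel to $h$ shows that every real $f$ on $\FF_q^k$ satisfies
\[
\|f*P^h\|\le(1-\alpha)\|f\|+\alpha\|f*U_{\spn\{h\}}\|.
\]
This is also true, trivially, for $h=0$.

Let $g$ be the pmf of $\sum_{j\ne i}X_jh_j$. Using the last display once for each $j\ne i$ gives
\[
\|f*g\|\le\Expect\|f*U_{\spn\{h_j:j\in T\}}\|,
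\]
where $T\subseteq[n]\setminus\{i\}$ has density $\alpha$. Let $a_\ell$ be the symbol of mass $P_\ell$, and put $g_\ell(s)=g(s-a_\ell h_i)$. For $\ell\ne m$, take $f$ to be the difference of the point masses at $a_\ell h_i$ and $a_mh_i$. Then $\|g_\ell-g_m\|\le2(1-\mu_i(\alpha))$, that is,
\begin{equation}\label{eq:overlap}
\sum_s\min\{g_\ell(s),g_m(s)\}\ge\mu_i(\alpha).
\end{equation}

Now $\Prob(X_i=a_\ell,S=s)=P_\ell g_\ell(s)$. Since the $P_\ell$ decrease, any decision $a_m$ has error mass
\[
\sum_{\ell\ne m}P_\ell g_\ell(s)\ge\sum_{\ell=1}^{q-1}P_\ell\min\{g_{\ell-1}(s),g_\ell(s)\}.
\]
Moreover, the second largest of the numbers $P_\ell g_\ell(s)$ is at least $P_1\min\{g_0(s),g_1(s)\}$, and the smallest is at most $P_{q-1}g_{q-1}(s)$. Sum these three bounds over $s$ and use \eqref{eq:overlap}.
\end{proof}

We will also use
\begin{equation}\label{eq:rho}
\rho(P)\le1-\alpha .
\end{equation}
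To see this, fix $u\ne0$ and choose $x,x'$ maximizing $\Delta=|\chi(ux)-\chi(ux')|$. Couple the laws of $X_1+x$ and $X_1+x'$ so that they agree with probability at least $\alpha$. Comparing the two means of $\chi(u\,\cdot)$ gives $|\widehat P(u)|\Delta\le(1-\alpha)\Delta$.

\section{Proof of Lemma~\ref{lem:rule}}

Fix $i$, and abbreviate $\mu=\mu_i$, $\pi_\ell=\pi_{i,\ell}$ and $\Phi=\Phi_i$. Our hypotheses imply $0<\alpha<1$. For $0<\beta<1$, define
\[
\xi(\beta)\triangleq\frac{\mu(\beta)-\beta}{1-\beta}\le1 .
\]

\subsection{Growth of the erasure probability}

Because $\mu$ is the probability of an increasing event, its value at one point controls its values to the left.

\begin{lemma}\label{lem:growth}
Let $\varepsilon=\mu(\beta)$ and $\xi=\xi(\beta)$. For $t=\tau\beta$ with $0<\tau\le1$,
\begin{equation}\label{eq:MS}
\mu(t)\le\frac{\tau\varepsilon}{1-\xi+\xi\tau},
\qquad\text{equivalently}\qquad
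1-\mu(t)\ge\frac{(1-\xi)(1-t)}{1-\xi+\xi\tau}.
\end{equation}
If $\varepsilon\le\beta$, then also
\begin{equation}\label{eq:small}
\int_0^\beta\mu(t)\,dt\le\frac{\beta\varepsilon}3+\frac{\varepsilon^2}6 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mu$ is not identically $0$ or $1$. Let $f$ be the indicator of the event, $\widehat f(J)$ its $t$-biased Fourier--Walsh coefficients, and $I_j$ the probability that index $j$ is pivotal. We use the standard identities \cite[Section~8.4]{ODonnell}
\[
\mu'=\sum_jI_j,\quad
t(1-t)\mu'=\sum_J|J|\widehat f(J)^2,\quad
\mu(1-\mu)=\sum_{J\ne\emptyset}\widehat f(J)^2,\quad
\widehat f(\{j\})^2=t(1-t)I_j^2 .
\]
They give $t(1-t)\mu'\ge\mu(1-\mu)$. So $\frac{\mu}{1-\mu}\cdot\frac{1-t}t$ is nondecreasing, which rearranges to \eqref{eq:MS}.

Next, $I_j\le\mu/t$, and so
\[
t(1-t)\mu'\ge2\mu(1-\mu)-t(1-t)\sum_jI_j^2\ge2\mu(1-\mu)-(1-t)\mu\mu'.
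\]
If $\varepsilon\le\beta$, then $\mu(t)\le t$ on $[0,\beta]$ by \eqref{eq:MS}, and the display implies $(t+\mu)\mu'\ge2\mu$ there. Integrating over $[0,\beta]$ gives $\beta\varepsilon+\varepsilon^2/2\ge3\int_0^\beta\mu$.
\end{proof}

\subsection{Symmetric and nearly uniform sources}

Suppose first that $P_1=\dots=P_{q-1}=p/(q-1)$. This covers every binary source. Here $\alpha=qp/(q-1)$ and $\sigma(P)=\log_q\frac1{1-p}$. The latter is convex in $p$ and agrees with $\alpha$ at $p=0$ and $p=1-1/q$, so $\sigma(P)\le\alpha$. Let $w^s$ be the translate of $P$ whose mode is the MAP estimate. By Lemma~\ref{lem:error},
\[
\Phi=D_i\log\frac{P_0}{P_1}+\log q\int_0^{\sigma(P)}\mu
\le D_i\log\frac{P_0}{P_1}+\frac{D_i}p\log\frac1{P_0}=\lambda D_i .
\]
The remaining symmetric sources are those whose exceptional symbol is the least likely. They have $1-\alpha\le P_0\le\frac1{q-1}$, so they satisfy (ii).

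Now assume (ii) and $q\ge4$. Put $\beta=1-\frac1{q-1}\le\alpha$ and $\varepsilon=\mu(\beta)$, so that $D_i\ge p\varepsilon$. By \eqref{eq:rho}, $\rho(P)\le\frac1{q-1}$.

If $\varepsilon\ge\beta$, take $w^s=P$ for every $s$. Both $\sigma(P)$ and $\beta$ are at least $\sigma_0=1-\log_q2$. With $\xi=\xi(\beta)\ge0$, inequality \eqref{eq:MS} gives
\[
\int_0^{\sigma(P)}(1-\mu)\ge(1-\xi)\int_0^{\sigma_0}(1-t)\,dt\ge\frac38(1-\xi)\ge(1-\beta)(1-\xi)=1-\varepsilon .
\]
Hence $\Phi\le\Ent(P)-(1-\varepsilon)\log q\le\varepsilon\Ent(P)\le\lambda D_i$.

If $\varepsilon<\beta$, let $w^s$ be proportional to $1$ at the MAP estimate and to $c=\frac{q^\beta-1}{q-1}$ elsewhere. Then $\sigma=\beta$. Also $c\ge\frac12$, because $q^\beta\ge4^{-1/3}q\ge\frac{q+1}2$. By \eqref{eq:small},
\[
\Phi\le D_i\log2+\frac{\beta\varepsilon}2\log q
\le\frac{D_i}p\Big[\Big(1-\frac1q\Big)\log2+\frac\beta2\log q\Big].
\]
The bracket is at most $\log(q-1)$. Indeed, it is below $0.99$ for $q=4$ and below $1.16$ for $q=5$, while $2\sqrt q\le q-1$ for $q\ge6$. Finally, Parseval's identity gives $\sum_xP(x)^2\le\frac1{q-1}$, whence $\Ent(P)\ge\log(q-1)$. So $\Phi\le\lambda D_i$ in this case too.

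\subsection{Ternary sources}

It remains to treat an arbitrary $P$ on $\FF_3$. Write $L=\log3$, and let $h$ be the binary entropy function. Note that $\alpha=P_1+2P_2\ge p$. For a pmf $w$ on $\FF_3$ with masses $w_0,w_1,w_2$,
\begin{equation}\label{eq:rho3}
\rho(w)^2=1-3(w_0w_1+w_0w_2+w_1w_2),
\end{equation}
which is invariant under permutations. So for any $a\ge b>0$, we get a reference rule by giving the symbols masses proportional to $1,a,b$ in decreasing order of posterior probability. Set
\[
G\triangleq\Ent(P)+P_1\log a+P_2\log b .
\]
If $a\ge e^{-\lambda}$ and $0\le\varepsilon\le\mu(\alpha)$, we claim that the cost of this rule satisfies
\begin{equation}\label{eq:master}
\Phi-\lambda D_i\le-\varepsilon G+(1-\varepsilon)P_2\Big(\log\frac1b-\lambda\Big)^+
+\log(1+a+b)-L\int_0^\sigma(1-\mu).
\end{equation}
By \eqref{eq:cost}, the left side equals the last two terms on the right plus
\[
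-\pi_1(\lambda+\log a)-\pi_2(\lambda+\log b)=-\pi_1\log\frac ab-D_i(\lambda+\log b).
\]
Lemma~\ref{lem:error} gives $\pi_1\ge\varepsilon P_1$, $\pi_2\le P_2$ and $D_i\ge\varepsilon p$. Insert these in the second expression if $b\ge e^{-\lambda}$, and in the first otherwise. This proves \eqref{eq:master}.

The choice of $(a,b)$ depends on $\mu$. When $\mu(\alpha)$ is large we use the source itself. As $\mu(\alpha)$ decreases, we move toward a symmetric pmf.

\paragraph{Case 1: $\xi\triangleq\xi(\alpha)\ge0.3$.}
Take $a=P_1/P_0$, $b=P_2/P_0$ and $\varepsilon=\mu(\alpha)$. Then $G=\log(1+a+b)=\log\frac1{P_0}$. Since $G\ge0$, we have $\Ent(P)\ge p\log\frac1a$, so $a\ge e^{-\lambda}$. By \eqref{eq:master}, it suffices to prove
\begin{equation}\label{eq:case1}
(1-\varepsilon)\Big[\log\frac1{P_0}+P_2\Big(\log\frac1b-\lambda\Big)^+\Big]\le L\int_0^{\sigma(P)}(1-\mu).
\end{equation}
We show that $1.17(1-\xi)z$ lies between the two sides, where $z\triangleq\frac{p(1-p)}{1-p/2}$.

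For the left side, let $y=\frac1p\log\frac1{1-p}\ge1+\frac p2$. Then $\lambda\ge\frac{h(p)}p=\log\frac{P_0}p+y$. Using $u\log(A/u)\le A/e$, we get
\[
P_2\Big(\log\frac1b-\lambda\Big)\le P_0e^{-\lambda-1}\le p\,e^{-2-p/2}.
\]
Also $1-\varepsilon=(1-\xi)(1-\alpha)\le(1-\xi)(1-p)$. So the left side of \eqref{eq:case1} is at most $(1-\xi)z$ times
\[
\Big(1-\frac p2\Big)\big(y+e^{-2-p/2}\big)
=1+\sum_{m\ge2}\frac{m-1}{2m(m+1)}p^m+\Big(1-\frac p2\Big)e^{-2-p/2}.
\]
This is convex on $[0,\frac23]$, with endpoint values $1+e^{-2}$ and $L+\frac23e^{-7/3}$. Both are below $1.17$.

For the right side, \eqref{eq:rho3} and \eqref{eq:rho} give $1-\rho(P)^2\ge3p(1-p)$ and $\rho(P)\le1-p$. Hence
\[
1-3^{-\sigma(P)}=\frac{2(1-\rho(P)^2)}{3(1+\rho(P))}\ge z .
\]
Thus $v\triangleq-\log(1-z)$ is at most $L\sigma(P)$. Moreover $v\le p$, because $z\le p-p^2/2\le1-e^{-p}$, and $v<0.43$, because $z\le6-4\sqrt2$. Since $\xi\ge0.3$ and $p\le\alpha$, inequality \eqref{eq:MS} gives
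\[
1-\mu(t)\ge(1-\xi)\frac{1-t}{0.7+0.3t/p},\qquad 0<t\le p .
\]
The right side is convex in $t$, so its average over $[0,v/L]$ is at least its value at the midpoint. As $0.7+0.15/L<0.837$,
\[
L\int_0^{\sigma(P)}(1-\mu)\ge\frac{1-\xi}{0.837}\;v\Big(1-\frac v{2L}\Big).
\]
Finally,
\[
z=1-e^{-v}\le v\Big(1-\frac v2+\frac{v^2}6\Big)\le1.015\,v\Big(1-\frac v{2L}\Big),
\]
where the last inequality, divided by $v$, follows by convexity from its validity at $v=0$ and $v=0.43$. Since $1/(0.837\cdot1.015)>1.17$, this proves \eqref{eq:case1}.

\paragraph{Case 2: $\xi(\alpha)<0.3$.}
Put
\[
\beta=\min\{\alpha,\tfrac12\},\qquad \varepsilon=\mu(\beta),\qquad \xi=\xi(\beta),\qquad c=\frac{3^\beta-1}2 .
\]
Applying \eqref{eq:MS} at the point $\alpha$ gives $1-\xi=\frac{1-\mu(\beta)}{1-\beta}\ge\min\{1,1-\xi(\alpha)\}$, so $\xi\le0.3$. We choose
\[
a=c(1+\delta),\qquad b=c(1-\delta),\qquad\text{where}\quad \delta=0.3x,\quad x=\min\{1,\varepsilon/\beta\}.
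\]
The next lemma contains all that we need about the source.

\begin{lemma}\label{lem:source}
Let $K=\log(2\sqrt3-2)=0.3812\ldots$. For every $\delta\in[0,0.3]$,
\[
\lambda+\log c\ge K\qquad\text{and}\qquad G\ge\beta\big(K+\log(1+\delta)\big).
\]
\end{lemma}

\begin{proof}
We first show that $\frac{h(\beta)}\beta+\log c\ge K$ for $0<\beta\le\frac12$. The left side equals
\[
1+\log\frac L2-\sum_{m\ge1}\frac{\beta^m}{m(m+1)}+\log\int_0^1e^{L\beta u}\,du .
\]
The second derivative of the last term is $L^2$ times the variance of a distribution on $[0,1]$. So the whole expression has second derivative at most $-\frac13+\frac{L^2}4<0$. It equals $1+\log\frac L2>0.4$ at $\beta=0$ and $K$ at $\beta=\frac12$, which proves the claim.

For fixed $\beta$, write the first assertion as $\Ent(P)+p\log c\ge pK$. Both assertions then say that a concave function of $(P_0,P_1,P_2)$ is nonnegative. If $\alpha\le\frac12$, this vector lies on the segment between
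\[
V_1=(1-\beta,\beta,0)\qquad\text{and}\qquad V_2=\Big(1-\frac{2\beta}3,\frac\beta3,\frac\beta3\Big).
\]
If $\alpha>\frac12$, it lies in the triangle spanned by $V_1$, $V_2$ and $V_3=(\frac13,\frac13,\frac13)$, with $\beta=\frac12$. It suffices to check the vertices.

At $V_1$, both assertions reduce to the claim above. At $V_2$, since $h(p)/p$ is decreasing,
\[
\Ent(P)+p\log c\ge p(K+\log2)\ge0.716\beta,\qquad
G\ge0.716\beta+\frac\beta3\log0.91\ge0.68\beta .
\]
At $V_3$, we have $\Ent(P)+p\log c>0.428>pK$ and $G>0.428+\frac13\log0.91>0.79\beta$. As $K+\log1.3<0.644$, the lemma follows.
\end{proof}

Since $K>-\log0.7$, Lemma~\ref{lem:source} gives $a\ge b\ge e^{-\lambda}$. Next, $1+a+b=3^\beta$ and $3^\beta\rho(w)=\sqrt{(1-c)^2+3c^2\delta^2}$. Therefore $\nu\triangleq L(\beta-\sigma)$ satisfies
\[
e^\nu=\frac{1+2c+2\sqrt{(1-c)^2+3c^2\delta^2}}3\in\Big[1,\ 1+\frac{c^2\delta^2}{1-c}\Big].
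\]
The ratio $\frac{c^2}{\beta^2(1-c)}$ increases with $\beta$ and is below $0.8454$ at $\beta=\frac12$. Hence
\begin{equation}\label{eq:nu}
0\le\nu\le0.0761\,x^2\beta^2 .
\end{equation}
By \eqref{eq:master} and Lemma~\ref{lem:source}, it suffices to prove
\begin{equation}\label{eq:case2}
\nu+L\int_0^\sigma\mu\le\varepsilon\beta\big(K+\log(1+0.3x)\big).
\end{equation}

Suppose that $\varepsilon\le\beta$, so that $\varepsilon=x\beta$. By \eqref{eq:small} and \eqref{eq:nu}, the left side of \eqref{eq:case2} is at most
\[
\varepsilon\beta\Big(\frac L3+\Big(\frac L6+0.0761\Big)x\Big)\le\varepsilon\beta\,(0.367+0.26x).
\]
Since $K>0.381$ and $\log(1+0.3x)\ge x\log1.3\ge0.262x$, inequality \eqref{eq:case2} holds.

Suppose instead that $\varepsilon>\beta$, so that $x=1$ and $0<\xi\le0.3$. Let $M(t)\le1$ be the upper bound on $\mu(t)$ in \eqref{eq:MS}. By \eqref{eq:nu}, $\sigma\ge0.965\beta$, so $M\ge0.965\varepsilon$ on $[\sigma,\beta]$. Therefore
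\[
\nu+L\int_0^\sigma\mu\le L\int_0^\beta M+L\int_\sigma^\beta(1-M)
\le\varepsilon\beta\Big[LJ(\xi)+0.0761\Big(\frac\beta\varepsilon-0.965\beta\Big)\Big],
\]
where
\[
J(\xi)=\int_0^1\frac{\tau\,d\tau}{1-\xi+\xi\tau}=\frac{\xi+(1-\xi)\log(1-\xi)}{\xi^2}.
\]
With $\varepsilon=\beta+\xi(1-\beta)$, the bracket is convex in $\xi$, so we check its endpoints. At $\xi=0$ it is at most $\frac L2+0.0761<0.626$. At $\xi=0.3$ we have $LJ(\xi)<0.6144$, and Cauchy--Schwarz gives
\[
\frac\beta\varepsilon-0.965\beta=\frac{0.7}{\frac1{1-\beta}+\frac{0.3}\beta}+0.035\beta
\le\frac{0.7}{(1+\sqrt{0.3})^2}+0.0175<0.31 .
\]
So the bracket is below $0.639$ at both endpoints, whereas $K+\log1.3>0.643$. This proves \eqref{eq:case2}, and with it Lemma~\ref{lem:rule}.

\section{Discussion}

\subsection{Connections with the literature}\label{sec:literature}

Several steps above come from earlier work.

\begin{itemize}
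\item Changing measure to a product distribution centered at the MAP estimate is the first step of Wu's proof \cite{Wu}. We let that distribution depend on the erasure behavior of each coordinate, and we replace Wu's correlation inequalities by comparisons with the erasure channel.

\item The bound on $Z$ in Lemma~\ref{lem:entropy} is the $q$-ary form of Samorodnitsky's matroid inequality \cite[Proposition~1.3]{Sam}, and its proof is the same kind of tensorization. Larger alphabets are treated in \cite{AH}. The $\mu_i$ are erasure EXIT functions, and the random-label step is a version of the area theorem \cite{AKB}.

\item Inequality \eqref{eq:overlap} tensorizes Dobrushin's contraction of total variation, in the spirit of the percolation bounds of Polyanskiy and Wu \cite{PW}. Inequality \eqref{eq:MS} is due to Moore and Shannon \cite{MS}.

\item For $q=2$, Wu bounds the entropy by $\lambda$ times the Hamming loss on every coset, while we bound only the average. Over $\FF_3$ averaging is necessary. Take $P=(\frac23-\gamma,\frac13,\gamma)$ on the symbols $0,1,2$, and condition on $X_1-X_2=1$. As $\gamma\to0$, the posterior entropy has order $\gamma\log\frac1\gamma$, the loss has order $\gamma$, and $\lambda$ stays bounded.
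\end{itemize}

\subsection{Equivalent formulation for channel coding}

Send a uniformly chosen codeword of a linear code over $\FF_q$ through the channel that adds iid noise of law $P$. The capacity is $C=\log q-\Ent(P)$. Let $R$ be the rate of the code in nats, and $P_{\rm s}$ the average symbol error rate of symbolwise MAP decoding. The binary case of the following bound is \cite[Corollary~1]{Wu}.

\begin{corollary}
If $q\le3$, or if $P$ satisfies (i) or (ii), then every linear code has
\[
P_{\rm s}\ge\frac p{\Ent(P)}(R-C).
\]
For each $q\ge4$, some noise distribution and some linear code violate this inequality.
\end{corollary}

\begin{proof}
Let $H$ be a full-rank parity-check matrix. Given the channel output, the noise is distributed as $X$ conditioned on its syndrome. So $P_{\rm s}=D(H)$, while $\frac kn\log q=\log q-R$. Now apply Theorems~\ref{thm:main} and~\ref{thm:classes}.
\end{proof}

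\subsection{Larger fields and other losses}

We do not determine $\RL$ for a general source when $q\ge4$, and it can lie far below the time-sharing line. Let $P$ be uniform on $\{0,1\}\subset\FF_q$ with $q>m$ prime, and encode each block of $m$ symbols by its sum. Majority decoding has distortion $\frac12-\Theta(m^{-1/2})$. After lossless linear compression of the sums, the rate is at most $\frac{\log(m+1)}m$. Time sharing needs rate $\Theta(m^{-1/2})$ for the same distortion.

The restriction to Hamming loss cannot be dropped, even for $q=2$. For a Bernoulli$(p)$ source, charge $1/p$ for missing a one and $1/(1-p)$ for missing a zero. Decoding both $X_1$ and $X_2$ as $X_1+X_2$ has distortion $2p$, at rate $\frac12\Ent(X_1+X_2)$. Time sharing at that rate has distortion $(1+o(1))\log2/\log\frac1p$ as $p\to0$, which is much larger.

\begin{thebibliography}{99}

\bibitem{AH} O.~Abawonse and J.~H\k{a}z{\l}a, Generalized Samorodnitsky noisy function inequalities, with applications to error-correcting codes, preprint, 2025.

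\bibitem{Ancheta} T.~C. Ancheta, Bounds and techniques for linear source coding (Ph.D. thesis abstract), \emph{IEEE Trans. Inf. Theory} 24 (1978).

\bibitem{AKB} A.~Ashikhmin, G.~Kramer and S.~ten Brink, Extrinsic information transfer functions: model and erasure channel properties, \emph{IEEE Trans. Inf. Theory} 50 (2004).

\bibitem{Csiszar} I.~Csisz\'ar, Linear codes for sources and source networks: error exponents, universal coding, \emph{IEEE Trans. Inf. Theory} 28 (1982).

\bibitem{IBM} Linear bound on linear source coding (summary only), IBM Research publication record, \url{https://research.ibm.com/publications/linear-bound-on-linear-source-coding}.

\bibitem{Massey} J.~L. Massey, Joint source and channel coding, in \emph{Communication Systems and Random Process Theory}, 1978; also MIT report ESL-P-773, 1977.

\bibitem{MS} E.~F. Moore and C.~E. Shannon, Reliable circuits using less reliable relays, \emph{J. Franklin Inst.} 262 (1956).

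\bibitem{ODonnell} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu, Strong data-processing inequalities for channels and Bayesian networks, arXiv:1508.06025.

\bibitem{Sam} A.~Samorodnitsky, An improved bound on $\ell_q$ norms of noisy functions, arXiv:2010.02721.

\bibitem{Wu} Y.~Wu, Entropy of Bernoulli measures conditioned on affine subspaces and a problem of Ancheta--Massey, arXiv:2608.22837.

\end{thebibliography}

\end{document}
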